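\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\bf Perfect, Marginal and Partial Restoration of Isotropy in Ising, Potts and Percolation Models on the Sierpi\'nski Gasket}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the random-cluster model with $q\ge1$ on the Sierpi\'nski gasket, with interactions $J_1\le J_2\le J_3$ in the three lattice directions. We determine rigorously the three correlation lengths at low temperature, and the deviations of their ratios from unity, up to factors that depend only on $q$. Isotropy is restored perfectly if $J_3<J_1+2J_2$ and partially if $J_3>J_1+2J_2$, as Yajima predicted for the Ising model. On the boundary his prediction fails, and a finite anisotropy survives. The same threshold governs Potts models, percolation, and gaskets with any number of subdivisions.
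\end{abstract}

\section{Introduction}
An anisotropic system on a fractal can look isotropic at large scales. The best understood examples are resistor networks and diffusions \cite{VK,BHHW}. For the Ising model on the Sierpi\'nski gasket (SG), the question arises as the temperature $T$ tends to zero, where the correlation length grows as a double exponential of $1/T$ \cite{GMA}.

Brody and Ritz \cite{BR} argued that isotropy is restored in this model, and Bhattacharyya and Chakrabarti \cite{BC} argued that it is not. Yajima \cite{Y} then allowed three different interactions and compared the correlation lengths in the three directions. He predicted perfect restoration for $J_3<J_1+2J_2$, meaning that all ratios tend to unity. For $J_3\ge J_1+2J_2$ he predicted partial restoration, meaning that one length becomes infinitely longer than the other two. His derivation joins several approximate renormalization group (RG) maps without error bounds. He left open why partial restoration had been seen only in the Ising model, and whether his correlation lengths, defined through corner spins, describe the bulk.

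In the present paper we treat the problem with full control of the errors, for every random-cluster model with $q\ge1$. One formula describes the whole crossover from perfect to partial restoration. It gives the rate at which isotropy is restored, and it shows that the boundary $J_3=J_1+2J_2$ forms a third, marginal regime. We also find the correlation lengths themselves up to bounded factors. They contain a divergent prefactor that is missing in Ref.~\cite{Y}.

Both open questions are answered as well. Partial restoration is not special to the Ising model, since the threshold depends neither on $q$ nor on the number of subdivisions of the gasket. The corner correlation lengths determine the decay of correlations between any two sites.

\section{Model and main results}
Let $G_0$ be a triangle with unit sides, and let $G_{n+1}$ consist of three copies of $G_n$ joined at their corners in the usual way. The copies of $G_l$ that make up $G_n$ are called cells of level $l$. We label the corners of all cells by $1,2,3$ in the same way. A bond has direction $i$ if it is parallel to the side opposite to corner $i$. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$.

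Take $0<J_1\le J_2\le J_3$, and set $\beta=1/k_{\rm B}T$ and
\[
\eps_i=e^{-2\beta J_i}.
\]
In the random-cluster measure $\phi_n$ on $G_n$, a bond of direction $i$ has weight $1-\eps_i$ if open and $\eps_i$ if closed, and each cluster has weight $q\ge1$. Let $\tau_n(v,w)$ be the probability that the sites $v$ and $w$ are connected. The case $q=1$ is bond percolation. For integer $q\ge2$, $\tau_n$ is the two-point function of the $q$-state Potts model. In particular, for $q=2$ it equals $\langle\sigma_v\sigma_w\rangle$ in the Ising model with interactions $J_i$ \cite[Ch.~1]{Gr}.

Let $g_i(n)$ be the probability that the corners $j$ and $k$ of $G_n$ are connected. Following Ref.~\cite{Y}, we define
\begin{equation}
\xi_i=\lim_{n\to\infty}\frac{2^n}{-\ln g_i(n)}. \label{xi}
\end{equation}
We will see that the limits exist and that $0<\xi_1\le\xi_2\le\xi_3<\infty$.

The positive constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $q$. We write $A\asymp B$ for $cB\le A\le CB$. The crossover is controlled by
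\[
X=\frac{\eps_1\eps_2^2}{\eps_3}=e^{2\beta(J_3-J_1-2J_2)}.
\]

\begin{theorem}\label{t1}
For each $q\ge1$ there is $\eps_*>0$ such that, uniformly in $0<\eps_3\le\eps_2\le\eps_1\le\eps_*$,
\begin{align}
\frac{\xi_3}{\xi_i}-1&\asymp\Bigl(1-\frac{\eps_3}{\eps_i}\Bigr)\sqrt{X(1+X)}\qquad(i=1,2),\label{r3}\\
\frac{\xi_2}{\xi_1}-1&\asymp\frac{\eps_3(\eps_1-\eps_2)}{\sqrt{X(1+X)}}.\label{r2}
\end{align}
\end{theorem}

The right-hand side of (\ref{r2}) is at most $\eps_1$, so $\xi_2/\xi_1\to1$ in all cases. For fixed interactions with $J_1<J_3$, there are three regimes as $T\to0$:
\begin{center}
\begin{tabular}{lll}
perfect & $J_3<J_1+2J_2$ & $\xi_3/\xi_1-1\asymp e^{-\beta(J_1+2J_2-J_3)}$,\\[2pt]
marginal & $J_3=J_1+2J_2$ & $1+c\le\xi_3/\xi_1\le C$,\\[2pt]
partial & $J_3>J_1+2J_2$ & $\xi_3/\xi_1\asymp e^{2\beta(J_3-J_1-2J_2)}$.
\end{tabular}
\end{center}

To describe the lengths themselves, put $b_i=\eps_i(\eps_j+\eps_k)$ and
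\begin{equation}
\Phi(x)=\int_0^\infty\frac{ds}{(1+sx_1)(1+sx_2)(1+sx_3)}
=\sum_{i=1}^3\frac{x_i\ln x_i}{(x_i-x_j)(x_i-x_k)}, \label{Phi}
\end{equation}
where the sum is read as a limit if arguments coincide.

\begin{theorem}\label{t2}
Uniformly in the same range,
\begin{equation}
\log_2\xi_1=\Phi(b)-\ln(\eps_1\eps_2)+\frac{q-2}{2}\ln(\eps_1\eps_3+\eps_1^2\eps_2^2)+O(1).\label{len}
\end{equation}
\end{theorem}

For example, write $a=\eps_1\eps_2$. For $b_3\ll a$, Eq.~(\ref{Phi}) gives $\Phi(b)=1/a-(b_3/a^2)[\ln(a/b_3)+O(1)]$. Thus, for fixed $J_3\ge J_1+2J_2$ and $T\to0$,
\begin{equation}
\xi_1\asymp\exp\Bigl[(\ln2)\bigl\{e^{2\beta(J_1+J_2)}+2(3-q-\kappa)\beta(J_1+J_2)\bigr\}\Bigr].\label{lenp}
\end{equation}
Here $\kappa=0$ in the partial regime. In the marginal regime, $\kappa=1$ if $J_1<J_2$ and $\kappa=2$ if $J_1=J_2$.

Next we turn to the bulk. Give each bond of direction $i$ the cost $1/\xi_i$, and let $d(v,w)$ be the least cost of a path from $v$ to $w$ in the gasket.

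\begin{theorem}\label{t3}
For all $T>0$, all $n$, and all sites $v,w$ of $G_n$,
\[
\bigl|\ln\tau_n(v,w)+d(v,w)\bigr|\le C\ln\bigl[2+\xi_3(1+d(v,w))\bigr].
\]
If $v$ and $w$ are joined by a straight line of bonds of direction $i$, then $d(v,w)=|v-w|/\xi_i$.
\end{theorem}

The bound is uniform in $n$, so it also holds on the infinite gasket. This proves the equivalence of definitions conjectured in Ref.~\cite{Y}, with distances measured along the lattice.

Finally, let $L\ge3$. Divide a triangle into $L^2$ equal triangles and keep the $L(L+1)/2$ upright ones. Iterating this rule gives the gasket SG$_L$, on which we define $\xi_i$ by (\ref{xi}) with $L^n$ in place of $2^n$.

\begin{theorem}\label{t4}
Fix $L\ge3$, $q\ge1$ and the interactions, and let $T\to0$ on {\rm SG}$_L$. Then $\xi_2/\xi_1\to1$. The ratio $\xi_3/\xi_1$ tends to $1$ if $J_3<J_1+2J_2$, stays between two positive constants if $J_3=J_1+2J_2$, and diverges if $J_3>J_1+2J_2$.
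\end{theorem}

\section{Derivation}
We use two standard facts for $q\ge1$ \cite[Chs.~3, 4]{Gr}.
\begin{itemize}
\item[(a)] Increasing events are positively correlated (the FKG inequality).
\item[(b)] Given all bonds outside a cell of level $l$, the law inside is the random-cluster measure on $G_l$ with some corners identified. This law stochastically dominates $\phi_l$, and its density with respect to $\phi_l$ lies in $[q^{-2},q^2]$.
\end{itemize}

\subsection{Renormalization group transformation}
Under $\phi_n$, let $h$ be the probability that all three corners are connected, $\pi_i$ the probability that only $j$ and $k$ are connected, and $\pi_0$ the probability that no two are. We call these five numbers the state. Then
\[
g_i=h+\pi_i,\qquad u_i:=1-g_i=\pi_j+\pi_k+\pi_0 .
\]
We omit the argument $n$ where possible and mark level $n+1$ by a prime. Put
\[
t=q-2,\qquad P=g_1g_2g_3,\qquad H=h^2,\qquad Z=1+(q-1)P,
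\]
and $S=g_1g_2+g_2g_3+g_3g_1$. The exact RG map is
\begin{equation}
g_i'=\frac{g_i\,(g_i+g_jg_k+tH)}{Z},\qquad h'=\frac{h\,(S+(t-1)H)}{Z}.\label{RG}
\end{equation}

To derive it, start from three independent cells. Gluing them lowers the number of clusters by three, unless a circuit closes around the central hole, in which case it lowers it by two. So $\phi_{n+1}$ is the product measure with an extra factor $q$ on the circuit event. This event has product probability $P$, which gives the normalization $Z$.

The corners $j$ and $k$ are connected either along their common side (probability $g_i^2$) or around the hole (probability $P$). The intersection of these two events has probability $Hg_i$, and it equals the event that $j$ and $k$ are connected and the circuit is present. Hence $Zg_i'=g_i^2+P-Hg_i+(q-1)Hg_i$.

All three corners are connected exactly when some cell $i$ is fully connected and the other two cells join their outer corners to it. These three events have probabilities $hg_jg_k$. Any two of them intersect in the event that all cells are fully connected, and this is also the only case with a circuit. Hence $Zh'=hS-2h^3+(q-1)h^3$, which proves (\ref{RG}).

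With $\Delta=P-H$, Eq.~(\ref{RG}) implies
\begin{align}
u_i'&=u_i+\frac{g_i}{Z}\bigl[u_i(1-g_jg_k)+t\Delta\bigr],\label{u}\\
u_i'-u_j'&=(u_i-u_j)\,\frac{g_i+g_j+tH}{Z}.\label{diff}
\end{align}
The initial values are
\begin{equation}
u_i(0)=\frac{q\,(b_i+t\eps_1\eps_2\eps_3)}{Z_0},\qquad \pi_0(0)=\frac{q^2\eps_1\eps_2\eps_3}{Z_0},\label{init}
\end{equation}
with a normalization $Z_0=1+O(b_1)$. We have $b_i-b_j=\eps_k(\eps_i-\eps_j)$, and the last factor in (\ref{diff}) is positive. Therefore, for all $n$,
\begin{equation}
u_3\le u_2\le u_1\le u_2+u_3,\qquad \pi_1\le\pi_2\le\pi_3 .\label{cone}
\end{equation}

\subsection{Correlation lengths}\label{s:corr}
Write $\ell_i=-\ln g_i$ and
\begin{equation}
Zg_i'=g_i^2(1+\mu_i),\qquad \mu_i=\frac{g_jg_k+tH}{g_i}.\label{mu}
\end{equation}
We have $H\le g_jg_k\le g_i$, the second inequality by (a). Thus $0\le\mu_i\le q$. Together with (b), this gives $g_i^2\le g_i'\le(1+q)g_i^2$. So $2^{-n}\ell_i(n)$ decreases to a limit $m_i=1/\xi_i$, and
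\begin{equation}
2^nm_i\le\ell_i(n)\le2^nm_i+\ln(1+q).\label{sand}
\end{equation}
Moreover $m_1\ge m_2\ge m_3$, and both $(\ell_i)$ and $(m_i)$ satisfy the triangle inequalities.

We also need the following bound, valid for all integers $s\ge0$:
\begin{equation}
g_j(n+s)\le\bigl[1-q^{-4}(\pi_i(n)+\pi_0(n))^2\bigr]^s\qquad(j\ne i).\label{cut}
\end{equation}
For $n\le l<n+s$, the cell of level $l$ at corner $i$ of $G_{n+s}$ is attached to the rest at two sites. Each of them is the corner $i$ of a cell of level $n$ lying outside it. Suppose that in both of these cells corner $i$ is cut off from the other two corners. Then corner $i$ of $G_{n+s}$ is cut off too. The $s$ pairs of cells are distinct, so (b) gives (\ref{cut}). Taking $n=0$ and using (\ref{sand}), we see that all $m_i$ are positive.

\medskip\noindent{\it Proof of Theorem \ref{t3}.}
First, a straight segment is a cheapest path between its ends. To see this, choose unit lattice vectors with $e_1+e_2+e_3=0$. A path with displacement $re_i$, $r>0$, makes net numbers $r+s,s,s$ of steps along $e_i,e_j,e_k$, for some $s$. Its cost is at least $|r+s|m_i+|s|(m_j+m_k)\ge rm_i$.

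Now decompose $G_n$ by repeatedly splitting into three any cell that contains $v$ or $w$ as a non-corner site. At most two cells of each level are split, so the final decomposition has at most six cells of each level.

By a \emph{chain} we mean a path from $v$ to $w$ made of sides of distinct cells of the decomposition. A self-avoiding path from $v$ to $w$ consists of corner-to-corner crossings of these cells. Since a cell has only three corners, two crossings of the same cell are consecutive and can be merged. Replacing each crossing by the corresponding side gives a chain of no greater cost. So $d=d(v,w)$ is the least cost of a chain. Likewise, $v$ and $w$ are connected if and only if, for some chain, the ends of every side are connected inside its cell.

Let $K\ge0$ be the least integer with $2^Km_3\ge1+d$. A cheapest chain uses only cells of level below $K$, and there are at most $6K$ of these. By (b) and (\ref{sand}),
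\[
\tau_n(v,w)\ge(1+q)^{-6K}e^{-d}.
\]
For the upper bound, we sum over the chains that use only such cells, and add the probability that some larger cell is crossed:
\[
\tau_n(v,w)\le(1+3q^2)^{6K}e^{-d}+18q^2\sum_{l\ge K}e^{-2^lm_3}
\le\bigl[(1+3q^2)^{6K}+18q^2\bigr]e^{-d}.
\]
Since $K\le1+\log_2[2+\xi_3(1+d)]$, the theorem follows. \hfill$\Box$

\subsection{Behavior of the RG flow near zero temperature}\label{s:low}
We choose a small constant $\eta=\eta(q)\le1/4$, and afterwards a sufficiently small $\eps_*$. Let $N$ be the first $n$ with $u_1(n)\ge\eta$. The constants in the one-step estimates below do not depend on $\eta$.

We first show that $\Delta$ is determined by the $u_i$ after three steps. By (\ref{RG}), $Z^3\Delta'=F(g,H)$, where
\[
F(g,H)=P\prod_{i=1}^3(g_i+g_jg_k+tH)-ZH\,(S+(t-1)H)^2 .
\]
If $H=P$ and $g_3=1$, both terms equal $PZ(g_1+g_2+tP)^2$. By symmetry, the polynomial $F(g,P)$ is therefore divisible by $U=u_1u_2u_3$. So there are polynomials $A$ and $B$ with
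\[
F(g,H)=U A(g)+\Delta\,B(g,H).
\]
Expanding $F(g,P)$ on the diagonal gives
\[
A(g,g,g)=g^6\bigl[1-3g-3g^2+g^3-tg^2(3+g)-t^2g^3\bigr].
\]
Thus at $g_1=g_2=g_3=H=1$ we have $A=-q^2$ and
\[
B=-\partial F/\partial H=-q^2[3t-q-2(t-1)]=0 .
\]
Since $1-h\le2u_1$, we conclude that
\begin{equation}
\Delta'=-U/q+O\bigl(u_1U+u_1|\Delta|\bigr).\label{Drec}
\end{equation}

To start the iteration, note that
\[
\Delta=g_2\pi_1+h\pi_2-g_1g_2u_3=-\pi_0+O(u_1u_3).
\]
We insert this and (\ref{init}) into (\ref{u}). The terms $t\eps_1\eps_2\eps_3$ cancel, and $u_i(1)=qb_i(1+O(b_1))$. Next, $\Delta(0)=O(b_3)$, so (\ref{Drec}) gives $\Delta(1)=O(b_1b_3)$ and then $\Delta(2)=O(b_1^2b_3)$. By (\ref{u}), the second and third steps multiply each $u_i$ by $1+O(b_1)$. In terms of $x_i=u_i/q$, and using (\ref{diff}) as well, we obtain
\begin{equation}
x_i(3)=b_i(1+O(b_1)),\qquad x_i(3)-x_j(3)=(b_i-b_j)(1+O(b_1)).\label{three}
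\end{equation}

We claim that
\begin{equation}
\Delta=-U/q+O(u_1U)\qquad(3\le n\le N).\label{slave}
\end{equation}
For $n=3$ this follows from (\ref{Drec}), because $U(2)\asymp b_1^2b_3$. Suppose that $|\Delta|\le2U$ and $u_1<\eta$. Then (\ref{u}) gives $u_i'=u_i(1+O(u_1))$, and (\ref{Drec}) gives (\ref{slave}) at the next level. For small $\eta$ this implies $|\Delta'|\le2U'$, which closes the induction.

Substituting (\ref{slave}) into (\ref{u}) and (\ref{diff}), we find for $3\le n<N$ that
\begin{align}
x_i'&=x_i\bigl[1+V_i+Q_i+O(x_1^3)\bigr],\label{flow}\\
x_i'-x_j'&=(x_i-x_j)\bigl[1+x_k+O(x_1^2)\bigr],\label{flowd}
\end{align}
where
\[
V_i=x_j+x_k,\qquad Q_i=V_i[(q-1)V_i-x_i]-2(q-1)x_jx_k .
\]
The errors are relative, so these formulas remain accurate however small $x_3/x_1$ is.

By (\ref{cone}) we have $V_1\ge x_1$, and so $x_1'-x_1\ge x_1^2/2$. Hence $N$ is finite, $u_1(N)\le2\eta$, and
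\begin{equation}
\sum_{3\le n<N}x_1(n)^2\le4\eta.\label{sum}
\end{equation}
Now consider
\[
I_k=\frac{x_k\,(x_i-x_j)^2}{x_ix_j}.
\]
Since $2x_k+V_k-V_i-V_j=0$, one step multiplies $I_k$ by $1+O(x_1^2)$. By (\ref{sum}), $I_k(N)\asymp I_k(3)$.

Write $\bar u_i=u_i(N)$. We have $\bar u_1\asymp\bar u_2\asymp1$, $b_1\asymp b_2\asymp\eps_1\eps_2$ and $b_3\asymp\eps_1\eps_3$. With (\ref{three}), the relations $I_k(N)\asymp I_k(3)$ become
\[
\frac{(\bar u_i-\bar u_3)^2}{\bar u_3}\asymp X\Bigl(1-\frac{\eps_3}{\eps_i}\Bigr)^2\quad(i=1,2),\qquad
\bar u_3(\bar u_1-\bar u_2)^2\asymp\frac{\eps_3^2(\eps_1-\eps_2)^2}{X}.
\]
Either $\eps_3/\eps_1\le1/2$ or $X\le2$. In both cases $1\asymp\bar u_3+(\bar u_1-\bar u_3)^2\asymp\bar u_3(1+X)$. We arrive at
\begin{equation}
\begin{gathered}
\bar u_3\asymp\frac1{1+X},\qquad
\bar u_i-\bar u_3\asymp\Bigl(1-\frac{\eps_3}{\eps_i}\Bigr)\sqrt{\frac{X}{1+X}}\quad(i=1,2),\\
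\bar u_1-\bar u_2\asymp\eps_3(\eps_1-\eps_2)\sqrt{\frac{1+X}{X}}=O(\eps_1).
\end{gathered}\label{exit}
\end{equation}

\subsection{Perfect, marginal and partial restoration of isotropy}
We now follow the flow beyond level $N$ and prove that
\begin{gather}
m_1\asymp m_2\asymp2^{-N},\qquad m_3\asymp2^{-N}\bar u_3,\label{m}\\
m_1-m_2\asymp2^{-N}\bar u_3(\bar u_1-\bar u_2),\qquad
m_i-m_3\asymp2^{-N}(\bar u_i-\bar u_3)\quad(i=1,2).\label{dm}
\end{gather}
Since $\xi_j/\xi_i-1=(m_i-m_j)/m_j$, Theorem~\ref{t1} follows from these relations and (\ref{exit}).

We use an elementary fact about infinite products. If $y_n>0$ and $\delta_n\ge0$ satisfy
\begin{equation}
\max(c,1-\delta_n)\le\frac{y_{n+1}}{2y_n}\le1\quad(n\ge n_0),\qquad\sum_{n\ge n_0}\delta_n\le C,\label{prod}
\end{equation}
then $y_n\asymp2^{n-n_0}y_{n_0}$ for all $n\ge n_0$.

\subsubsection{Inverse correlation lengths}
By (\ref{cone}), $\pi_3+\pi_0\ge u_1/2$. So (\ref{cut}) gives
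\begin{equation}
g_2(N+s)\le e^{-cs}.\label{g2}
\end{equation}
Taking $s$ to be a large constant in (\ref{sand}), we get $m_2\ge c\,2^{-N}$. Also $m_1\le2^{-N}\ell_1(N)\le2^{-N}$. This proves the first part of (\ref{m}).

For the third direction, (\ref{RG}) gives
\[
Z(g_3'-g_3^2)=(q-1)P(1-g_3^2)-tg_3(g_1g_2-H).
\]
Here $P\le g_2g_3^2$, and
\[
0\le g_1g_2-H=g_2\pi_1+h\pi_2\le g_2\min(u_3,g_3)\le2g_2g_3u_3 .
\]
Thus $g_3'\le g_3^2(1+Cg_2u_3)$. Since $u_3\le\ell_3$, we get $2\ell_3(1-Cg_2)\le\ell_3'\le2\ell_3$.

We also have $\ell_3'\ge c\,\ell_3$. For large $\ell_3$ this follows from $\ell_3'\ge2\ell_3-\ln(1+q)$. For bounded $\ell_3$, cutting off corner 2 inside its own cell gives $\ell_3'\ge u_3'\ge q^{-2}(\pi_2+\pi_0)\ge u_3/(2q^2)$. By (\ref{prod}) and (\ref{g2}),
\begin{equation}
\ell_3(n)\asymp2^{n-N}\bar u_3\qquad(n\ge N),\label{l3}
\end{equation}
which completes the proof of (\ref{m}).

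\subsubsection{Differences of the inverse correlation lengths}
For $i<j$, put $D_{ij}=\ln(g_j/g_i)$ and $\theta_{ij}=1-g_i/g_j$. Then $2^{-n}D_{ij}(n)\to m_i-m_j$. If $\eps_i=\eps_j$, these quantities vanish identically and the corresponding relation in (\ref{dm}) is trivial.

From (\ref{diff}) and (\ref{mu}),
\[
\theta_{ij}'=\theta_{ij}\Bigl[1+\frac{g_iu_k}{g_j(1+\mu_j)}\Bigr],\qquad
D_{ij}'=2D_{ij}-\ln\frac{1+\mu_i}{1+\mu_j}.
\]
Furthermore, with $\nu=g_2g_3/g_1$,
\[
0\le\mu_i-\mu_j=\theta_{ij}\,\frac{g_k(g_i+g_j)+tH}{g_i}\le(q+1)\,\nu D_{ij}.
\]
It follows that
\begin{equation}
\theta_{ij}\le\theta_{ij}'\le(1+u_k)\theta_{ij},\qquad
\max(1,2-C\nu)\,D_{ij}\le D_{ij}'\le2D_{ij}.\label{D}
\end{equation}

Let $M$ be the first $n\ge N$ with $\ell_3(n)\ge1$, so that $1\le\ell_3(M)\le2$. By (\ref{l3}), $2^{-M}\asymp2^{-N}\bar u_3$ and $\ell_3(n)\asymp2^{n-M}$ for $n\ge N$. In particular $\sum_{N\le n<M}u_3(n)\le C$. The first part of (\ref{D}) and (\ref{exit}) then give
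\[
D_{12}(M)\asymp\bar u_1-\bar u_2=O(\eps_1).
\]
For small $\eps_*$ and all $n\ge M$, we thus have $D_{12}(n)\le2^{n-M}D_{12}(M)\le\ell_3(n)/2$. So $\nu=e^{D_{12}-\ell_3}$ satisfies $\sum_{n\ge M}\nu(n)\le C$. Applying (\ref{prod}) to the second part of (\ref{D}), we obtain
\[
m_i-m_j\asymp2^{-M}D_{ij}(M)\qquad(i<j).
\]
For $(i,j)=(1,2)$ this is the first relation in (\ref{dm}).

For the second relation we distinguish two cases. If $\bar u_3$ is below a sufficiently small constant, both sides are $\asymp2^{-N}$ by (\ref{m}). Otherwise $M-N\le C$, and (\ref{D}) gives $D_{i3}(M)\asymp D_{i3}(N)\asymp\bar u_i-\bar u_3$. This proves (\ref{dm}) and Theorem~\ref{t1}. \hfill$\Box$

\subsection{Singular behavior of the correlation lengths}\label{s:len}
By (\ref{m}), $\log_2\xi_1=N+O(1)$. To prove Theorem~\ref{t2}, we construct a function that decreases by almost exactly one at each RG step.

Let $f$ be the integrand in (\ref{Phi}), and put $\partial_i=x_i\,\partial/\partial x_i$ and $z_i=sx_i/(1+sx_i)$. Then $\partial_if=-z_if$ and $\partial_iz_i=z_i(1-z_i)$. So every derivative of $\Phi$ in the variables $\ln x_i$ is the integral of $f$ times a polynomial in the $z_i$. It is $O(1/x_1)$ when $x_2\asymp x_1$. Direct differentiation shows that
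\[
\sum_iV_i\,\partial_if=\frac{d}{ds}\Bigl[\bigl(1+s(x_1+x_2+x_3)\bigr)f\Bigr],
\]
and therefore $\sum_iV_i\,\partial_i\Phi=-1$. Taylor's formula and (\ref{flow}) now give
\begin{equation}
\Phi(x')-\Phi(x)=-1+E(x)+O(x_1^2),\label{taylor}
\end{equation}
where
\[
E=\sum_i\bigl(Q_i-\tfrac12V_i^2\bigr)\partial_i\Phi+\tfrac12\sum_{i,l=1}^3V_iV_l\,\partial_i\partial_l\Phi
\]
is homogeneous of degree one.

We need $E$ only on two rays. Formula (\ref{taylor}) also applies to the truncated map $x_i\mapsto x_i(1+V_i+Q_i)$. On the ray $(y,y,y)$ this map is $y\mapsto y+2y^2+(2q-4)y^3$, and $\Phi=1/(2y)$. On the ray $(y,y,0)$ it is $y\mapsto y+y^2+(q-2)y^3$, and $\Phi=1/y$. Hence
\[
E(1,1,1)=4-q,\qquad E(1,1,0)=3-q.
\]
We define
\[
\Psi=\Phi-\ln x_1+\frac t2\ln x_3,\qquad R=E-V_1+\frac t2V_3 .
\]
Then $\Psi(x')-\Psi(x)=-1+R(x)+O(x_1^2)$, and $R$ vanishes on both rays.

Put $r=x_3/x_1$. We claim that in the region (\ref{cone}),
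\begin{equation}
|R(x)|\le Cx_1\sqrt r\,(1-r).\label{R}
\end{equation}
By homogeneity we may take $x_1=1$, so that $\max(r,1-r)\le x_2\le1$. For $r\ge1/2$, the claim holds because $R$ is smooth and vanishes at $(1,1,1)$. For $r\le1/2$, note that the integrand of $E$ is $(1+s)^{-1}(1+sx_2)^{-1}$ times a polynomial in $x_2,r,z_1,z_2,z_3$. It differs from its value at $x=(1,1,0)$ by at most $C(r+z_3)(1+s)^{-2}$. Since $z_3\le\sqrt{rs}$, integration gives $|R|\le C\sqrt r$. This proves (\ref{R}).

On the other hand, (\ref{flow}) gives
\[
\sqrt{r'}-\sqrt r=\tfrac12x_1\sqrt r\,(1-r)+O(x_1^2).
\]
The bound (\ref{R}) therefore telescopes, and $\sum_{3\le n<N}|R(x(n))|\le C$ by (\ref{sum}). Summing the increments of $\Psi$ and using (\ref{three}), we get
\[
N=\Psi(x(3))-\Psi(x(N))+O(1)=\Phi(b)-\ln b_1+\frac t2\ln\frac{b_3}{\bar u_3}+O(1).
\]
Finally, $b_1\asymp\eps_1\eps_2$, and $b_3/\bar u_3\asymp\eps_1\eps_3+\eps_1^2\eps_2^2$ by (\ref{exit}). This proves Theorem~\ref{t2}. \hfill$\Box$

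\subsection{Restoration of isotropy on SG$_L$}\label{s:L}
Here we prove Theorem~\ref{t4}, and constants may also depend on $L$. The proof of (\ref{cut}) is unchanged. We apply the chain argument of Section~\ref{s:corr} to the cells of level $n$ in $G_{n+1}$, with side costs $\ell_i(n)$. It gives $g_i^L\le g_i'\le Cg_i^L$, and hence
\begin{equation}
L^nm_i\le\ell_i(n)\le L^nm_i+C.\label{sandL}
\end{equation}

Near zero temperature we use the variables
\[
\omega=h+\frac{\pi_1+\pi_2+\pi_3}{q}+\frac{\pi_0}{q^2},\qquad
a_i=\frac{q\pi_i+\pi_0}{q^2\omega},\qquad a_0=\frac{\pi_0}{q^2\omega}.
\]
Initially $a_i=\eps_j\eps_k$, and always $a_0\le a_i$. For integer $q\ge3$ these are the Potts weights of the corner colors of a cell. The weight is $1$ if the three colors agree, $a_i$ if only corner $i$ differs, and $a_0$ if all differ. Therefore
\[
a_i'=W_i/W,\qquad a_0'=W_0/W,
\]
where $W,W_i,W_0$ are sums of products of cell weights over the colors of the junction sites, with the outer corners colored accordingly. These sums are polynomials in the weights and in $q$. The recursion is thus an identity between rational functions of $q$, and it extends to real $q\ge1$.

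Terms of degree at most two come from colorings with at most two non-monochromatic cells, which we call defects. The adjacency graph of the cells is a triangular piece of the triangular lattice. Removing two cells disconnects it only if they are the two neighbors of a corner cell. So, apart from the defects and such a separated corner cell, all cells share one bulk color. With fewer than two defects, at most one site differs from the bulk, and this site is an outer corner. Hence $W-1$ and $W_0$ contain only terms of degree at least two.

For $W_i$, let corner $i$ be red and the other two corners blue. If the bulk is not blue, the defects are the corner cells $j$ and $k$, the bulk is red, and the weight is $a_ja_k$. If the bulk is blue, only the sites of the corner cell $i$ can differ from it. The two inner sites of this cell can be both blue (weight $a_i$), both red ($a_i^2$), one blue and one red ($a_ia_j+a_ia_k$), or one blue and one of a third color ($2ta_0a_i$). Thus
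\begin{equation}
W_i=a_i+(a_i+a_j)(a_i+a_k)+2ta_0a_i+(\text{terms of degree}\ge3).\label{W}
\end{equation}

In this subsection we put $x_i=a_j+a_k$, so that $x_i(0)=b_i$. Every monomial of $W_j+W_k$ contains $a_j$, $a_k$ or $a_0$, because the color must change along the side joining the corners $j$ and $k$. Also $W_j-W_i$ is divisible by $a_j-a_i=x_i-x_j$, by symmetry. So (\ref{W}) gives
\begin{align*}
x_i'&=x_i\bigl[1+x_j+x_k+O(a_0+x_1^2)\bigr],\\
x_i'-x_j'&=(x_i-x_j)\bigl[1+x_k+O(a_0+x_1^2)\bigr],
\end{align*}
and $a_0'=O(x_1^2)$. While $x_1$ is small, the inequalities $x_3\le x_2\le x_1\le x_2+x_3$ are preserved.

From the second step on, we thus have (\ref{flow}) and (\ref{flowd}) with relative errors $O(x_1^2)$. This accuracy is all that the proof of (\ref{exit}) required. Let $N$ be the first level with $x_1\ge\eta$. Up to this level,
\[
u_i=q\omega(x_i+ta_0)\asymp x_i,\qquad u_i-u_j=q\omega(x_i-x_j).
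\]
Hence (\ref{exit}) holds on SG$_L$, with $c\le\bar u_1\le1/2$.

As before, (\ref{cut}) and (\ref{sandL}) give $m_1\asymp m_2\asymp L^{-N}$ and $m_3\le CL^{-N}\bar u_3$. Thus $\xi_3/\xi_1\ge c(1+X)$, which diverges if $J_3>J_1+2J_2$. If $X\le1$, then $\pi_2(N)+\pi_0(N)\ge\bar u_3/2\ge c$, and the same two bounds give $m_3\asymp L^{-N}$. This settles the boundary case.

It remains to show that $\bar u_i-\bar u_j\to0$ implies $L^N(m_i-m_j)\to0$. For fixed $s$, the $s$-fold RG map is continuous on the compact simplex of states, and it commutes with the exchange of $i$ and $j$. Hence $g_i(N+s)-g_j(N+s)\to0$, while both terms are at least $2^{-L^s}$. By (\ref{sandL}),
\[
\limsup_{T\to0}L^N|m_i-m_j|\le CL^{-s},
\]
and $s$ is arbitrary. By (\ref{exit}), this applies to the pair $(1,2)$ in all cases, and to the pair $(1,3)$ when $J_3<J_1+2J_2$. Theorem~\ref{t4} follows. \hfill$\Box$

\subsection{Comparison with previous studies}
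The closest earlier work is Ref.~\cite{Y}, which treats $q=2$ on the standard SG and discusses the disagreement between Refs.~\cite{BR} and \cite{BC}. The threshold $J_3=J_1+2J_2$, the growth $\xi_3/\xi_1\sim X$ above it, and the leading term of (\ref{lenp}) were obtained there heuristically. The division of the flow into stages, and the Ising case of the variables $a_i$, also come from that paper. Our theorems confirm these predictions and correct two others:
\begin{itemize}
\item Reference~\cite{Y} states that $\xi_3/\xi_1\to\infty$ also for $J_3=J_1+2J_2$. By Theorem~\ref{t1} the ratio is bounded there, and it stays away from unity.
\item In the partial regime, the expressions of Ref.~\cite{Y} for the three lengths are too small by the divergent factor $\exp[2(\ln2)\beta(J_1+J_2)]$, as (\ref{lenp}) shows.
\end{itemize}
The rates of restoration, and the lengths of the anisotropic model in the perfect regime, are not given in Ref.~\cite{Y}.

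Theorem~\ref{t1} also shows how partial restoration can be missed in other models. If the critical point is approached with the ratios $\eps_i/\eps_j$ held fixed, then $X\to0$ and the restoration is perfect. Fixed unequal interactions instead make these ratios diverge as $T\to0$. In percolation with bond probabilities $p_i\to1$, partial restoration occurs exactly when $1-p_3\ll(1-p_1)(1-p_2)^2$.

The rigorous results on these correlation lengths and RG flows that we know of concern isotropic models. Shinoda \cite{Sh} proved that $\ln\ln\xi/\ln(1-p)\to-2$ for percolation. In this case Theorem~\ref{t2} gives the finer statement $\log_2\xi=\frac14(1-p)^{-2}-3\ln(1-p)+O(1)$. Liu \cite{Liu} analyzed the isotropic Ising map near its parabolic fixed point, including the logarithmic correction to its iterates. Our function $\Psi$ adapts the classical Fatou coordinate of such a fixed point \cite{Mi} to three variables. Recursions based on the connectivity of the corners are also standard \cite{GASM,Sh,DI,Al}. The anisotropic model of Ref.~\cite{Wa} is a different one, in which the couplings depend on the position of a bond in a cell and not on its direction.

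We have not determined the bounded amplitudes in Theorems~\ref{t1} and \ref{t2}. In particular, we do not claim that $\xi_3/\xi_1$ converges in the marginal regime. For $L\ge3$ we have located the threshold, but we have not proved the sharp rates or that the marginal ratio stays away from unity.

\end{document}
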